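\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}
\title{\bf On Linnik's problem for polynomial statistics independent of the sample mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a normal sample, every translation-invariant polynomial statistic is independent of the sample mean. A problem going back to Linnik asks whether each such statistic characterises the normal law. We prove that it does, for \emph{every} non-constant invariant polynomial and every sample size, among all populations that have a density $f$ on some half-line with $(\log f)'''$ of one sign there. No moments are assumed, and no algebraic condition is placed on the statistic. In particular, the problem has an affirmative answer for all densities definable in an o-minimal structure. For an arbitrary population we show that independence forces the cumulant generating function to be finite everywhere, with second derivative bounded above and away from zero. For homogeneous statistics containing a pure power, a congruence for Gaussian moments shows further that the characteristic function of any counterexample has of the order of $r^2$ zeros in the disc of radius $r$. The problem for completely unrestricted populations is not settled.
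\end{abstract}

\section{Introduction}

This paper is about the following class of distributions. Throughout, $n\ge2$ and $P\in\R[x_1,\dots,x_n]$ is a polynomial of degree $d\ge1$ that is \emph{invariant}, meaning that $P(x_1+c,\dots,x_n+c)=P(x_1,\dots,x_n)$ for all $c\in\R$.

\begin{mydef}\label{def:Plaw}
Let $X=(X_1,\dots,X_n)$ have independent components with common law $\mu$, and let $S=X_1+\dots+X_n$. We call $\mu$ a \emph{$P$-law} if (a) $P(X)$ is independent of $S$, and (b) $P(X)$ is not almost surely constant. We write $\LL(P,\rho)$ for the set of $P$-laws under which $P(X)$ has the law $\rho$.
\end{mydef}

Condition (b) is automatic when $\mu$ has infinite support. It removes trivial examples such as $\prod_{i<j}(x_i-x_j)$ under a law supported on fewer than $n$ points. Every non-degenerate normal law is a $P$-law \cite{daly}. Invariance cannot be dispensed with here. Indeed, if a polynomial $R$ of a normal sample is independent of $S$, then the law of $R(X_1+c,\dots,X_n+c)$ does not depend on $c$ \cite{laha}, so its second moment is bounded in $c$, and $R$ is invariant. The invariant polynomials are thus the only ones that could characterise the normal law in this way. The question whether they all do, that is,
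\[
\text{\emph{is every $P$-law normal?}}
\]
goes back to Linnik \cite{linnik}, and we call it Linnik's problem.

For the sample variance the answer is Geary's theorem \cite{geary}. Its moment assumptions were weakened by Lukacs \cite{lukacs42} and removed by Kawata and Sakamoto \cite{ks}. Later work treated other quadratic forms \cite{lukacs52,kabanov}, the $k$-statistics \cite{bl}, and sample central moments under an arithmetic condition on the order and the sample size \cite{lln}. The general method of Linnik and Zinger \cite{linnik,zinger}, presented in \cite{klr}, turns the constancy of $\E[P(X)\mid S]$ into a differential equation for the characteristic function. It requires the statistic to contain the pure powers $x_i^d$, and it gives normality under further algebraic conditions on that one equation. A different method, due to Anosov \cite{anosov} and developed in \cite{hulin}, deals with regular densities and with definite statistics, which vanish only when all observations coincide. To our knowledge, all earlier characterisations restrict the statistic in some such way.

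Our main results place no restriction on $P$. Write
\[
M(\theta)=\int e^{\theta x}\mu(dx),\qquad K=\log M,\qquad v=K''.
\]
We call $v$ the \emph{variance function}, since $v(\theta)$ is the variance of the tilted law $\mu_\theta(dx)=e^{\theta x}\mu(dx)/M(\theta)$. Theorem \ref{thm:tails} states that, for every $P$-law, $M$ is entire and $v$ lies between two positive constants. This disposes of all populations whose tails are heavier or lighter than Gaussian ones. Theorem \ref{thm:main} states that a $P$-law is normal unless $v$ oscillates at both ends of the real line. We deduce in Theorem \ref{thm:density} that Linnik's problem has an affirmative answer for every population with one regular tail, however irregular it may be elsewhere.

The method is to use all the equations $\E_{\mu_\theta}[P(X)^k]=\text{const}$, $k\ge1$, at once. Their linearisations at a normal law are differential operators with constant coefficients, and Gaussian integration by parts computes the symbols. Little can be said about the roots of any one symbol, but the whole family never has a common real root. For a large class of statistics it has no common complex root either.

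\begin{mydef}\label{def:adm}
We call $P$ an \emph{admissible form} if it is homogeneous and at least one of the monomials $x_i^d$ occurs in it.
\end{mydef}

For admissible forms we can therefore treat oscillating populations too. By Theorem \ref{thm:zeros}, a non-normal $P$-law would need a characteristic function with as many zeros as a theta function. The simplest law of that kind, the discrete normal law, is excluded in Proposition \ref{prop:discrete}. Finally, if $2\le d\le n$ and the leading form of $P$ avoids finitely many hyperplanes, then no assumption on the population is needed (Corollary \ref{cor:generic}).

These results fall short of a complete solution. For a general $P$ we do not exclude populations whose variance function is bounded above and below and oscillates at both ends. Example \ref{ex:difference} shows that this case is delicate: such a population does give a counterexample when the sum is replaced by another linear form.

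Section \ref{sec2} sets up the cumulant equations and studies their symbols. Section \ref{sec3} contains the proofs of the main theorems, beginning with a compactness property of $\LL(P,\rho)$. Section \ref{sec4} applies them to concrete classes of populations. A lemma on decaying solutions of differential equations is deferred to Appendix \ref{app}.

\vspace{3mm}
\noindent\emph{Note on terminology}: A function $\varepsilon$ on a half-line $[\theta_0,\infty)$ is \emph{negligible} if $e^{t\theta}\varepsilon(\theta)\to0$ as $\theta\to\infty$ for every $t$. A \emph{higher-order term} $\NN(w)$ is a polynomial in $w,w',w'',\dots$, with constant coefficients, that has no constant or linear part. We write $e_1,\dots,e_n$ for the standard basis, $Z$ for a standard normal vector in $\R^n$, and $P_d$ for the leading form of $P$. Constants $C$ may change from line to line.

\section{Cumulant calculus on $\R[x_1,\dots,x_n]$}\label{sec2}

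\subsection{Algebraic preliminaries}

\begin{lem}\label{lem:grid}
For every $\delta>0$ there is $c=c(P,\delta)>0$ with the following property. If each of $A_1,\dots,A_n\subset\R$ consists of $d+1$ points at mutual distances at least $\delta$ and has diameter at least $\ell$, then $\max_{A_1\times\dots\times A_n}|P|\ge c\ell$.
\end{lem}

\begin{proof}
Let $p_\alpha x^\alpha$ be a non-zero term of $P$ of degree $d$, say with $\alpha_1\ge1$. Choose $B_i\subset A_i$ with $\alpha_i+1$ points, such that $B_1$ contains both extreme points of $A_1$. The divided difference over $B_1\times\dots\times B_n$ annihilates all other monomials of degree at most $d$, so
\[
p_\alpha=\sum_{b\in B_1\times\dots\times B_n}\frac{P(b)}{\prod_{i}\prod_{y\in B_i\setminus\{b_i\}}(b_i-y)} .
\]
There are at most $2^d$ terms, and each denominator has modulus at least $\delta^{d-1}\ell/2$.
\end{proof}

If the $X_i$ are independent with common cumulants $\kappa_1,\kappa_2,\dots$, then for every polynomial $R$,
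\begin{equation}\label{eq:cumulant}
\E[R(X)]=\Big[\exp\Big(\sum_{j\ge1}\frac{\kappa_j}{j!}\sum_{i=1}^n\partial_i^j\Big)R\Big](0).
\end{equation}
For invariant $R$ we have $\sum_i\partial_iR=0$, and $\kappa_1$ drops out.

\begin{mydef}
For invariant $R$, let $\Phi[R](\kappa_2,\kappa_3,\dots)$ be the polynomial on the right of \eqref{eq:cumulant}, and put $\Phi_k=\Phi[P^k]$. For $s\in\C$ and any polynomial $R$, put $G_s[R]=(e^{s\Delta/2}R)(0)$. Thus $G_s[R]=\E[R(\sqrt s\,Z)]$ when $s>0$.
\end{mydef}

\begin{rem}\label{rem:weights}
The homogeneous components of an invariant polynomial are invariant. Give $\kappa_j$ the weight $j$. If $Q$ is an invariant form of degree $d$, then $\Phi[Q^k]$ is homogeneous of weight $kd$. The only monomial of weight $2d$ with at least $d$ factors is $\kappa_2^d$. Its coefficient in $\Phi[Q^2]$ is $\E[Q(Z)^2]$, which is positive for real $Q\neq0$.
\end{rem}

\subsection{Linearisation at a normal law}

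By \eqref{eq:cumulant}, the derivative of $\Phi_k$ with respect to $\kappa_j$ at $(s,0,0,\dots)$ is $\sum_iG_s[\partial_i^jP^k]/j!$. Hence, for any smooth or holomorphic function $w$ of one variable,
\begin{equation}\label{eq:linearise}
\Phi_k(s+w,w',w'',\dots)=G_s[P^k]+L_{k,s}(\partial)w+\NN_{k,s}(w),
\end{equation}
where $\NN_{k,s}$ is a higher-order term and
\[
L_{k,s}(a)=\sum_{j\ge2}\frac{a^{j-2}}{j!}\sum_{i=1}^nG_s[\partial_i^jP^k].
\]
Taylor's formula, together with $\sum_i\partial_iP^k=0$, gives
\begin{equation}\label{eq:symbol}
a^2L_{k,s}(a)=\sum_{i=1}^nG_s\big[P(x+ae_i)^k-P(x)^k\big].
\end{equation}

\begin{prop}[No common real root]\label{prop:real}
If $s>0$ and $a\in\R$, then $L_{k,s}(a)>0$ for all large even $k$.
\end{prop}

\begin{proof}
Let $Y$ be the orthogonal projection of $\sqrt s\,Z$ onto the hyperplane $H=\{\sum_iy_i=0\}$. By the Cameron--Martin formula, which is the exponential form of Gaussian integration by parts, a shift by $ae_i$ amounts to the weight $\exp(ax_i/s-a^2/2s)$. We insert this in \eqref{eq:symbol} and integrate out the sample mean, which is independent of $Y$. The result is $L_{k,s}(a)=\E[P(Y)^kh_a(Y)]$, where
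\[
h_a(y)=\frac1{a^2}\sum_{i=1}^n\Big\{\exp\Big(\frac{ay_i}{s}-\frac{(n-1)a^2}{2ns}\Big)-1\Big\},\qquad
h_0(y)=\frac{|y|^2-(n-1)s}{2s^2}.
\]
The formula for $a=0$ follows by continuity. On $H$ we have $\max_iy_i\to\infty$ and $\min_iy_i\to-\infty$ as $|y|\to\infty$. So there is a closed ball $B\subset H$ outside which $h_a\ge1$. Put $b=\max_B|P|$. Since $P$ is not constant on $H$, the event $|P(Y)|>b+1$ has a probability $c>0$. For even $k$ we obtain $L_{k,s}(a)\ge c(b+1)^k-b^k\max_B|h_a|$.
\end{proof}

For non-real $a$ the function $h_a$ oscillates and this argument fails. We use reduction modulo a prime instead, a device familiar from problems on vanishing moments \cite{ewz,dez}.

\begin{prop}[No common complex root]\label{prop:complex}
Let $P$ be an admissible form, and let $(a,s)\in\C^2\setminus\{(0,0)\}$. Then $L_{k,s}(a)\ne0$ for some $k$.
\end{prop}

\begin{proof}
If $a=0$, then $s\neq0$ and $L_{2,s}(0)=d\,s^{d-1}\E[P(Z)^2]\ne0$ by Remark \ref{rem:weights}.

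Let $a\ne0$, and label the variables so that $P(e_1)\ne0$. Consider the subring of $\C$ generated by $a$, $s$, the coefficients of $P$ and $1/(n!\,P(ae_1))$. It is finitely generated, so its quotient by a maximal ideal is a finite field $\mathbb F$. The characteristic $p$ of $\mathbb F$ exceeds $n$, and in particular is odd. The image of $P(ae_1)$ in $\mathbb F$ is not zero.

For $j\ge1$, the moment $G_s[x_i^{pj}]$ is zero if $j$ is odd, and equals $(pj-1)!!\,s^{pj/2}$ if $j$ is even. In both cases it vanishes in $\mathbb F$. Over $\mathbb F$, the $p$-th power of a polynomial $R$ is a polynomial in $x_1^p,\dots,x_n^p$. Therefore
\[
G_s[R^p]=R(0)^p\quad\text{in }\mathbb F.
\]
Take $k=p(|\mathbb F|-1)$. Since $P(0)=0$, the right side of \eqref{eq:symbol} reduces to $\sum_iP(ae_i)^k$. This is the number of indices $i$ for which $P(ae_i)\ne0$ in $\mathbb F$. That number lies between $1$ and $n<p$, so it is not zero in $\mathbb F$.
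\end{proof}

\section{The variance function of a $P$-law}\label{sec3}

In this section $\rho$ is a fixed non-degenerate law and $\LL=\LL(P,\rho)$. The set $\LL$ is closed under translations and under weak limits. It is also closed under tilting. Indeed, if $\mu\in\LL$ and $M(\theta)<\infty$, then passing from $\mu$ to $\mu_\theta$ multiplies the joint law of $(P(X),S)$ by a function of $S$ alone, so that it remains a product law with first factor $\rho$. Let $\LL_0$ be the set of laws in $\LL$ that have $0$ as a median.

\subsection{Compactness}

\begin{prop}\label{prop:compact}
The set $\LL_0$ is weakly compact, and each of its members has infinite support.
\end{prop}

\begin{proof}
Let $\nu_j\in\LL_0$ have quantile functions $q_j$. After passing to a subsequence, the limit
\[
D(u,u')=\lim_j\big(q_j(u')-q_j(u)\big)\in[0,\infty]
\]
exists for all rationals $0<u\le u'<1$. It is additive over adjacent intervals. All arguments of $D$ below are rational.

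\emph{Step 1. There is an infinite sequence $u_1<u_2<\cdots$ with $D(u_l,u_{l+1})>0$ for all $l$.} Suppose not. Then there is $b$ with $D(b,u')=0$ for all $u'>b$. Let $u_*=\inf\{u\le b:D(u,b)=0\}$. The function $D(\cdot,b)$ is positive and non-increasing on $(0,u_*)$. It is bounded below there by some $2\eta>0$, since otherwise it would take finite, strictly decreasing values along an increasing sequence, which we have excluded. Put $c_j=q_j(b)$. For real $u\in(0,1)$, monotonicity gives
\[
q_j(u)-c_j\to0\quad(u>u_*),\qquad \limsup_j\,(q_j(u)-c_j)\le-2\eta\quad(u<u_*).
\]
Realise a sample from $\nu_j$ as $X^{(j)}_i=q_j(U_i)$, with $U_1,\dots,U_n$ independent and uniform. The indicator of the event $E_j=\{\sum_iX_i^{(j)}>nc_j-\eta\}$ converges almost surely to that of $E=\{\min_iU_i>u_*\}$, and $\mathbb P(E)>0$. On $E$ we have $P(X^{(j)})\to P(0)$ by invariance. So the conditional law of $P(X^{(j)})$ given $E_j$ tends to a point mass. By independence this conditional law is $\rho$, a contradiction.

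Applied to a constant sequence $\nu_j=\nu$, Step 1 shows that $\nu$ has infinite support.

\emph{Step 2. The function $D$ is finite.} Suppose that $D(u,u')=\infty$. Put
\[
J_0=(0,\min(u,u_1)),\qquad J_l=(u_{2l},u_{2l+1})\ \ (0<l<d),\qquad J_d=(\max(u',u_{2d}),1).
\]
Let $U_{i,l}$, for $1\le i\le n$ and $0\le l\le d$, be independent and uniform. The event that $U_{i,l}\in J_l$ for all $i,l$ has positive probability. On this event, for large $j$, the sets $A_i=\{q_j(U_{i,l}):0\le l\le d\}$ satisfy the hypotheses of Lemma \ref{lem:grid} with a fixed $\delta>0$ and with $\ell=q_j(u')-q_j(u)\to\infty$. Thus the variables $\max_{A_1\times\dots\times A_n}|P|$ are not tight. But each of the $(d+1)^n$ variables $P(q_j(U_{1,l_1}),\dots,q_j(U_{n,l_n}))$ has the law $\rho$, a contradiction.

Since $q_j(1/4)\le0\le q_j(3/4)$, Step 2 shows that the subsequence is tight. Its limit points belong to $\LL_0$.
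\end{proof}

\subsection{Gaussian tails}

Bounding the tail of one observation by the product of the tails of two independent statistics is Zinger's idea \cite{zinger}. Proposition \ref{prop:compact} makes the bound uniform over all tilts, for every $P$.

\begin{lem}\label{lem:exp}
There is $\lambda>0$ such that $\int e^{\lambda|x|}\nu(dx)\le2$ for all $\nu\in\LL_0$.
\end{lem}

\begin{proof}
After relabelling, $P$ has positive degree in $x_1$. Let $R(x_2,\dots,x_n)\neq0$ be its leading coefficient as a polynomial in $x_1$. The open sets
\[
O_A=\{(x_2,\dots,x_n):|R|>1/A,\ \max_i|x_i|<A\}
\]
increase to $\{R\ne0\}$ as $A\to\infty$. Each $\nu\in\LL_0$ has infinite support, so $\nu^{\otimes(n-1)}(O_A)>1/A$ for large $A$. This is an open condition on $\nu$, so by compactness one value of $A$ serves for all of $\LL_0$. There is $t_0$ such that $|P(x)|\ge|x_1|/(2A)$ whenever $|x_1|\ge t_0$ and $(x_2,\dots,x_n)\in O_A$.

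Choose $t\ge t_0$ with $eA\,\rho\{y:|y|\ge t/(2A)\}\le2^{-n-1}$. Then choose $\lambda>0$ with $\lambda nA\le1$ and $e^{\lambda t}\le5/4$. For $T\ge0$ let $\omega(x)=\exp(\lambda\min(|x|,T))$ and $F(T)=\E[\omega(X_1)]$, where $X$ is a sample from $\nu$. Since $\omega(x+y)\le\omega(x)\omega(y)$, we have $\E[\omega(S)]\le F(T)^n$, and $\omega(X_1)\le e\,\omega(S)$ when $(X_2,\dots,X_n)\in O_A$. Therefore
\begin{align*}
\E\big[\omega(X_1);|X_1|\ge t\big]&\le A\,\E\big[\omega(X_1);|X_1|\ge t,\ (X_2,\dots,X_n)\in O_A\big]\\
&\le eA\,\E\big[\omega(S);|P(X)|\ge t/(2A)\big]\le2^{-n-1}F(T)^n,
\end{align*}
where the last step uses the independence of $S$ and $P(X)$. Thus $F(T)\le5/4+2^{-n-1}F(T)^n$, which rules out $F(T)=2$. As $F$ is continuous and $F(0)=1$, we have $F(T)<2$ for all $T$. Now let $T\to\infty$.
\end{proof}

\begin{thm}\label{thm:tails}
Let $\mu$ be a $P$-law. Then the following hold.
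\begin{itemize}
\item[(a)] The function $M$ is entire, and $\log|M(z)|\le C(1+|z|^2)$.
\item[(b)] On $\R$, the function $v$ and each of its derivatives are bounded, and $\inf v>0$.
\item[(c)] With $c_k=\E[P(X)^k]$, the meromorphic function $v=(M'/M)'$ satisfies
\begin{equation}\label{eq:ode}
\Phi_k(v,v',v'',\dots)=c_k\quad\text{on }\C,\qquad k=1,2,\dots.
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
If $M(\theta)<\infty$, then a translate of $\mu_\theta$ lies in $\LL_0$, so $M$ is finite on $[\theta-\lambda,\theta+\lambda]$ by Lemma \ref{lem:exp}. Hence $M$ is finite on $\R$ and entire. The cumulants of $\mu_\theta$ of order $j\ge2$ are $v^{(j-2)}(\theta)$, and they are unchanged by translation. By Lemma \ref{lem:exp}, each cumulant is a continuous function on the compact set $\LL_0$, on which the variance is positive. This proves (b). The bound in (a) follows from $|M(z)|\le M(\operatorname{Re}z)$. Finally, $P(X)$ has the same law under every $\mu_\theta$. This gives \eqref{eq:ode} on $\R$, and hence on $\C$.
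\end{proof}

\subsection{Non-oscillating laws}

\begin{mydef}\label{def:nonosc}
A law with everywhere finite $M$ is \emph{non-oscillating} if there are signs $\sigma_1,\sigma_2\in\{-1,1\}$ and a continuous negligible function $\varepsilon\ge0$ such that $\sigma_1v'(\sigma_2\theta)\ge-\varepsilon(\theta)$ for all large $\theta$.
\end{mydef}

This holds, for instance, if $v$ is monotone on some half-line.

\begin{thm}\label{thm:main}
Every non-oscillating $P$-law is normal.
\end{thm}

\begin{proof}
Replacing $X$ by $-X$ and $P(x)$ by $P(-x)$ if necessary, we may take $\sigma_2=1$. The function $\sigma_1v(\theta)-\int_\theta^\infty\varepsilon$ is eventually non-decreasing, and it is bounded. So $v(\theta)$ tends to a limit $s$ as $\theta\to\infty$, and $s>0$ by Theorem \ref{thm:tails}. Moreover, $w=v-s$ satisfies $-\sigma_1w(\theta)\ge-\int_\theta^\infty\varepsilon$, where the right side is negligible.

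All derivatives of $w$ are bounded, so they tend to zero by Lemma \ref{lem:aux}(a). Letting $\theta\to\infty$ in \eqref{eq:ode} gives $c_k=G_s[P^k]$. By \eqref{eq:linearise},
\[
L_{k,s}(\partial)w+\NN_{k,s}(w)=0,\qquad k=1,2,\dots.
\]
Let $t_*\in[0,\infty]$ be the decay exponent of $w$ defined in Lemma \ref{lem:aux}. If $t_*$ were finite, part (b) of that lemma would make $-t_*$ a real root of every $L_{k,s}$, contrary to Proposition \ref{prop:real}. Hence $t_*=\infty$. By Proposition \ref{prop:real} again, some $L_{k,s}$ is not the zero polynomial, and part (c) shows that $w$ vanishes on a half-line. By analyticity $v\equiv s$, so $\mu$ is normal.
\end{proof}

\subsection{Zeros of the characteristic function}

Let $N(r)$ be the number of zeros of $M$, equivalently of the characteristic function, in the disc $|z|\le r$, counted with multiplicity. For a $P$-law, $N(r)=O(r^2)$ by Theorem \ref{thm:tails}(a) and Jensen's formula.

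\begin{thm}\label{thm:zeros}
Let $P$ be an admissible form. Every $P$-law with $\liminf_{r\to\infty}N(r)/r^2=0$ is normal.
\end{thm}

\begin{proof}
\emph{Step 1. We find discs on which $v$ is nearly constant.} Hadamard's factorisation gives $v'(z)=2\sum_\zeta(z-\zeta)^{-3}$, where $\zeta$ runs over the zeros of $M$. Let $r\to\infty$ along a sequence with $N(2r)=o(r^2)$. Let $\Omega_r$ be the set of points of the disc $|z|\le r$ at distance at least $2$ from every zero. Its area is $(1-o(1))\pi r^2$. We have
\[
\sup_{z\in\Omega_r}\sum_{|\zeta|>2r}|z-\zeta|^{-3}=O(1/r),\qquad
\int_{\Omega_r}\sum_{|\zeta|\le2r}|z-\zeta|^{-3}\,d^2z\le\pi N(2r).
\]
So there are points $z_l$, at distance at least $2$ from every zero, with $\sum_\zeta|z_l-\zeta|^{-3}\to0$. It follows that $v'\to0$ uniformly on the discs $|z-z_l|\le1$, and that $v^{(j)}(z_l)\to0$ for every $j\ge1$.

By Remark \ref{rem:weights}, equation \eqref{eq:ode} with $k=2$ is a polynomial equation for $v(z_l)$ with a fixed non-zero leading coefficient and bounded other coefficients. Thus $v(z_l)$ converges along a subsequence to some $s\in\C$. Passing to the limit in \eqref{eq:ode} gives $G_s[P^k]=c_k$ for all $k$. In particular $s\ne0$, because $c_2>0$.

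\emph{Step 2. A nearly constant solution is constant.} By Proposition \ref{prop:complex}, the polynomials $L_{k,s}$ have no common root. Hence there is a finite relation $\sum_kA_kL_{k,s}=1$ with $A_k\in\C[a]$. Put $w=v(z_l+\cdot)-s$. Applying $A_k(\partial)$ to the equations $L_{k,s}(\partial)w+\NN_{k,s}(w)=0$ and summing, we obtain
\[
w=\NN(w)
\]
for a higher-order term $\NN$ that does not depend on $l$.

Let $m_j$ be the maximum of $|w|$ on the disc $|z|\le\frac12+2^{-j-1}$. By Cauchy's estimates there is $B>1$ such that $w$ and all its derivatives occurring in $\NN$ are bounded by $B^{j+1}m_j$ on the next smaller disc. So there is $C_0\ge1$ with
\[
m_{j+1}\le C_0B^{2j+2}m_j^2\qquad\text{whenever }B^{j+1}m_j\le1.
\]
Neither $B$ nor $C_0$ depends on $l$. Choose $l$ so large that $C_0B^4m_0\le1$. Induction gives $m_j\le m_0B^{-2j}$ for all $j$. Thus $w=0$ on the disc of radius $1/2$, and $v$ is constant.
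\end{proof}

\begin{ex}
Suppose that $\mu$ is the convolution of a normal law with a compactly supported law, or that its density is a normal density multiplied by a trigonometric polynomial. Then $M$ is the exponential of a quadratic times an entire function of exponential type, so $N(r)=O(r)$. Theorem \ref{thm:zeros} applies, although $v$ may oscillate.
\end{ex}

The multiplicities of the zeros can be controlled for every $P$. Comparing the orders of poles in this way is classical \cite{linnik,lln,klr}. Theorem \ref{thm:tails} supplies the analytic information that the comparison needs.

\begin{cor}\label{cor:generic}
There is an integer $m_*=m_*(n,d)$ with the following properties.
\begin{itemize}
\item[(a)] For every $P$-law, the zeros of $M$ have multiplicity at most $m_*$. Consequently, a $P$-law that is an $m$-th convolution power for some $m>m_*$ is normal. In particular, every infinitely divisible $P$-law is normal.
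\item[(b)] If $2\le d\le n$, there are $m_*$ hyperplanes in the space of invariant forms of degree $d$ such that every $P$-law is normal whenever $P_d$ lies in none of them.
\end{itemize}
\end{cor}

\begin{proof}
At a zero $\zeta$ of multiplicity $m$, we have $(z-\zeta)^jv^{(j-2)}(z)\to m\gamma_j$, where $\gamma_j=(-1)^{j-1}(j-1)!$. Multiplying \eqref{eq:ode} by $(z-\zeta)^{kd}$ and letting $z\to\zeta$ gives
\begin{equation}\label{eq:indicial}
\Phi[P_d^k](m\gamma_2,m\gamma_3,\dots)=0,\qquad k\ge1.
\end{equation}
Normalise $P_d$ so that $\E[P_d(Z)^2]=1$. By Remark \ref{rem:weights}, the left side for $k=2$ is a polynomial in $m$ with leading term $(-m)^d$. Its other coefficients are bounded in terms of $n$ and $d$, because the normalised forms make up a compact set. This bounds $m$. If $M$ has no zeros, then $\mu$ is normal by Theorem \ref{thm:tails}(a) and Hadamard's theorem, and (a) follows.

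For (b), take the equations \eqref{eq:indicial} with $k=1$ and $1\le m\le m_*$. They are linear in $P_d$. None of them is trivial, since Fisher's $k$-statistic of order $d$ is an invariant form $Q$ with $\Phi[Q]=\kappa_d$.
\end{proof}

\section{Applications to classes of populations}\label{sec4}

\subsection{Densities with one regular tail}

The next proof obtains the sign of a third cumulant from the convexity or concavity of the score. This is a one-variable inequality of GHS type; compare \cite{emn}.

\begin{thm}\label{thm:density}
Suppose that the restriction of $\mu$ to some half-line has a positive $C^3$ density $f$, and that $(\log f)'''$ is either non-negative or non-positive there. If some non-constant invariant polynomial of a sample from $\mu$ is independent of the sample mean, then $\mu$ is normal.
\end{thm}

\begin{proof}
The law $\mu$ has infinite support, so it is a $P$-law and Theorem \ref{thm:tails} applies. By reflection we may assume that $f=e^{-V}$ on $[x_0,\infty)$, with $V''$ monotone. Since $M$ is finite everywhere, $V'$ is not bounded above. After increasing $x_0$, we therefore have $V''>0$ on $[x_0,\infty)$, and $V'\to\infty$. Extend $V$ to the left of $x_0$ by its second-order Taylor polynomial at $x_0$. Then $V'$ is convex on $\R$, or concave on $\R$. Put $\widetilde M(\theta)=\int e^{\theta x-V(x)}dx$.

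Fix $\theta$, and let $\xi$ have density $e^{\theta x-V(x)}/\widetilde M(\theta)$ and cumulants $\kappa_j$. The polynomial
\[
g(x)=(x-\kappa_1)^2-\frac{\kappa_3}{\kappa_2}(x-\kappa_1)-\kappa_2
\]
has two distinct real roots, and $g(\xi)$ is orthogonal to all affine functions of $\xi$. Let $\ell$ be the affine function that agrees with $V'$ at these roots. Integration by parts gives
\[
-\frac{\kappa_3}{\kappa_2}=\E[g'(\xi)]=\E\big[(V'(\xi)-\theta)g(\xi)\big]=\E\big[(V'(\xi)-\ell(\xi))g(\xi)\big].
\]
The last integrand is non-negative if $V'$ is convex, and non-positive if $V'$ is concave. Hence $(\log\widetilde M)'''$ does not change sign.

The difference $\widetilde M-M$ is the Laplace transform of a finite signed measure on $(-\infty,x_0]$. So it and each of its derivatives are $O(e^{x_0\theta})$ as $\theta\to\infty$. By Theorem \ref{thm:tails}(b), the function $1/M=e^{-K}$ and its derivatives are negligible. Thus $\widetilde M/M-1$ and its derivatives are negligible, and so is $(\log\widetilde M)'''-v'$. It follows that $\mu$ is non-oscillating, and Theorem \ref{thm:main} applies.
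\end{proof}

\begin{cor}\label{cor:omin}
Suppose that, on some half-line, a $P$-law has a density that is definable in an o-minimal expansion of the real field. Then it is normal.
\end{cor}

\begin{proof}
A definable function of one variable is $C^3$ near infinity, its derivatives are definable, and every definable function is eventually positive, negative or zero \cite{vdd}. The density cannot vanish eventually, because $K'$ is unbounded in both directions by Theorem \ref{thm:tails}(b). So it is eventually positive. Then $(\log f)'''$, a rational expression in $f$ and its derivatives, is definable and eventually of one sign.
\end{proof}

\begin{rem}
By \cite{speissegger}, Corollary \ref{cor:omin} covers every density given piecewise by formulas built from algebraic operations, $\exp$, $\log$ and the error function. Examples with Gaussian tails are finite normal mixtures, skew-normal densities and normal densities multiplied by polynomials.
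\end{rem}

\subsection{The discrete normal law}

A \emph{discrete normal law} is an affine image of a law on $\Z$ with weights proportional to $q^{j^2/2}e^{\beta j}$, where $0<q<1$ and $\beta\in\R$. Its variance function is periodic and the zeros of $M$ form a translate of a lattice, so neither Theorem \ref{thm:main} nor Theorem \ref{thm:zeros} applies. We use instead the following fact about the Eisenstein series: for $0<|q|<1$, at least two of the numbers $E_2(q),E_4(q),E_6(q)$ are algebraically independent over $\Q$. It is due to Chudnovsky, and it is contained in Nesterenko's theorem \cite{nesterenko} that at least three of $q,E_2(q),E_4(q),E_6(q)$ are algebraically independent.

\begin{prop}\label{prop:discrete}
If $P$ is an admissible form, then no discrete normal law is a $P$-law.
\end{prop}

\begin{proof}
Suppose otherwise. By homogeneity and invariance we may assume that the law lives on $\Z$. Write $P=\sum_r\omega_rR_r$, where the real numbers $\omega_r$ are linearly independent over $\Q$ and the $R_r$ have rational coefficients. Each $R_r$ is an invariant form, and at least one is admissible. On $\Z^n$ the value of $P$ determines that of each $R_r$, so $R_r(X)$ is independent of $S$. We may therefore assume that $P$ has rational coefficients.

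Up to a translation and the exponential of an affine function, $M$ is the odd Jacobi theta function of the lattice $2\pi i\Z+(\log q)\Z$. So $v$ is a translate of $c-\wp(z;g_2,g_3)$, where $\wp$ is the Weierstrass function and
\begin{equation}\label{eq:point}
(c,g_2,g_3)=\big(E_2(q)/12,\ E_4(q)/12,\ -E_6(q)/216\big).
\end{equation}
Let $\Sigma\subset\C^3$ be the set of all $(c,g_2,g_3)$ for which the Laurent series $\Phi_k(c-\wp,-\wp',\dots)$ is constant for every $k$. It is defined by polynomial equations over $\Q$ that are homogeneous for the weights $(2,4,6)$. It contains the point \eqref{eq:point}, so it has an irreducible component of dimension at least $2$. By homogeneity this component passes through the origin. It therefore meets the hypersurface $g_2^3=27g_3^2$ in a set of dimension at least $1$, and in particular at a point other than the origin. At that point $g_2=a^4/12$ and $g_3=-a^6/216$ for some $a\in\C$.

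If $a=0$, then $c\ne0$ and $c-\wp=c-z^{-2}$. The coefficient of $z^{-2}$ in \eqref{eq:linearise} shows that $L_{k,c}(0)=0$ for all $k$. If $a\ne0$, then
\[
c-\wp=s-\frac{a^2e^{az}}{(1-e^{az})^2},\qquad s=c-\frac{a^2}{12}.
\]
Expanding \eqref{eq:linearise} in powers of $e^{az}$ shows that $L_{k,s}(a)=0$ for all $k$. Both cases contradict Proposition \ref{prop:complex}.
\end{proof}

The last example is an identically distributed version of a phenomenon found by Kagan, Laha and Rohatgi \cite{klro}.

\begin{ex}\label{ex:difference}
Let $X_1,X_2$ be independent, each with weights proportional to $e^{-x^2}$ on $1+4\Z$. The pair $(X_1-X_2,X_1+X_2)$ takes the values $(l,u)$ with $l\in4\Z$ and $u\equiv2-l\pmod8$, with weights proportional to $e^{-(l^2+u^2)/2}$. For each $l$ and each $b\in\{2,6,10,\dots\}$, exactly one of $u=b$ and $u=-b$ occurs. Hence $X_1-X_2$ is independent of $(X_1+X_2)^2$, just as in a normal sample. An affirmative answer in the remaining case of Linnik's problem must therefore use the particular coefficients of the sample mean.
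\end{ex}

\appendix
\section{Auxiliary lemma}\label{app}

Part (b) below plays the role of Landau's theorem that the Laplace transform of a non-negative function is singular at its abscissa of convergence.

\begin{lem}\label{lem:aux}
Let $w$ be a smooth real function on $[0,\infty)$ that tends to $0$ at infinity and each of whose derivatives is bounded. Put $W(\theta)=\int_\theta^{\theta+1}|w|$, and define the decay exponent
\[
t_*=\sup\Big\{t\in\R:\int_0^\infty|w(\theta)|e^{t\theta}d\theta<\infty\Big\}\in[0,\infty].
\]
\begin{itemize}
\item[(a)] For every $j\ge0$, $w^{(j)}(\theta)=O(W(\theta)^{3/4})$ as $\theta\to\infty$.
\end{itemize}
Suppose in addition that $L(\partial)w+\NN(w)=0$, where $L$ is a real polynomial and $\NN$ is a higher-order term.
\begin{itemize}
\item[(b)] If $t_*<\infty$, and $w$ or $-w$ is eventually bounded below by a negligible function, then $L(-t_*)=0$.
\item[(c)] If $t_*=\infty$ and $L\ne0$, then $w$ vanishes on a half-line.
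\end{itemize}
\end{lem}

\begin{proof}
(a) Let $m=4j+3$ and $0<h\le1$. On $[\theta,\theta+h]$, the function $w$ differs from its Taylor polynomial of degree $m-1$ by $O(h^m)$. The equivalence of norms on polynomials of degree less than $m$ gives
\[
h^j|w^{(j)}(\theta)|\le C\big(h^{-1}W(\theta)+h^m\big).
\]
If $W(\theta)=0$ there is nothing to prove. Otherwise take $h=W(\theta)^{1/(m+1)}$, which is at most $1$ for large $\theta$. This proves (a), and it implies that
\begin{equation}\label{eq:small}
\NN(w)=O(W^{3/2})=o(W)\qquad(\theta\to\infty).
\end{equation}

(b) We may assume that $w\ge-\varepsilon$ eventually, with $\varepsilon\ge0$ negligible. Suppose that $2b=|L(-t_*)|>0$. For $\eta,\delta\in(0,1)$ put
\[
\varphi(\theta)=\frac{e^{(t_*+\eta)\theta}}{1+\delta e^{2\eta\theta}}.
\]
Then $|(\log\varphi)'-t_*|\le\eta$, and each higher derivative of $\log\varphi$ is $O(\eta)$, uniformly in $\theta$ and $\delta$. Fix $\eta$ so small that $L(-\partial)\varphi=\psi\varphi$, where $\psi$ has constant sign and $b\le|\psi|\le3b$. As $\varphi\le\delta^{-1}e^{(t_*-\eta)\theta}$, the function $|w|\varphi$ is integrable. By Fubini's theorem,
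\begin{equation}\label{eq:fubini}
\int_T^\infty W\varphi\le e^{t_*+1}\int_T^\infty|w|\varphi .
\end{equation}
Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,T]$ and to $1$ on $[T+1,\infty)$. Integration by parts gives
\[
\int w\,L(-\partial)(\chi\varphi)=-\int\NN(w)\chi\varphi .
\]
To justify this, insert a second cut-off and move it to infinity, using dominated convergence. Since $|w|\le w+2\varepsilon$, we obtain for large $T$
\[
b\int_{T}^\infty|w|\varphi\le C_T+\int_T^\infty|\NN(w)|\varphi,
\]
where $C_T$ does not depend on $\delta$. By \eqref{eq:small} and \eqref{eq:fubini}, we can fix $T$, independently of $\delta$, so that the last integral is at most half of the left side. Letting $\delta\to0$ then shows that $|w(\theta)|e^{(t_*+\eta)\theta}$ is integrable, contrary to the definition of $t_*$.

(c) Now $W$ is negligible, and by (a) so are $w$ and all its derivatives. Put $\|g\|=\int_T^\infty|g(\theta)|e^{t\theta}d\theta$. If $g$ and $g'$ are negligible and $a\in\C$, then
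\[
g(\theta)=-\int_0^\infty e^{-au}(g'-ag)(\theta+u)\,du .
\]
Hence $\|g\|\le\|g'-ag\|$ provided that $t+\operatorname{Re}a\ge1$. Fix $t\ge0$ such that this holds for every root $a$ of $L$. Factorising $L$, with leading coefficient $l_0$, gives
\[
|l_0|\,\|w\|\le\|L(\partial)w\|=\|\NN(w)\|.
\]
Since $\|W\|\le\|w\|$, relation \eqref{eq:small} bounds the right side by $\frac12|l_0|\,\|w\|$ when $T$ is large. As $\|w\|$ is finite, $w=0$ on $[T,\infty)$.
\end{proof}

\end{document}
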